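\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qtr}{\QQ^{\mathrm{tr}}}
\DeclareMathOperator{\ord}{ord}

\title{Quadratic post-critically finite rational maps\\ over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the quadratic post-critically finite (PCF) rational maps defined over totally real number fields of any degree. There are sixteen conjugacy classes: the twelve over $\QQ$ found by Lukas, Manes and Yap, two more over $\QQ(\sqrt5)$, and two more over $\QQ(\sqrt2)$. The proof combines real and $2$-adic bounds on multipliers and needs no computer search.
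\end{abstract}

keywords: post-critically finite, quadratic rational maps, totally real fields, arithmetic dynamics

\section{Introduction}

A rational function $\phi\in\Qbar(z)$ of degree at least two defines a dynamical system on $\PP^1$. We write $\phi^n$ for its $n$th iterate and call $\{\phi^n(\alpha):n\ge0\}$ the orbit of $\alpha$. The maps $f\circ\phi\circ f^{-1}$ with $f\in\mathrm{PGL}_2(\Qbar)$ form the conjugacy class of $\phi$. A point is critical if $\phi$ is ramified there; a quadratic map has two such points.

\begin{define}
The map $\phi$ is \emph{post-critically finite} (PCF) if none of its critical points has an infinite orbit.
\end{define}

Hyperbolic PCF maps of low degree with few post-critical points were tabulated in~\cite{census}. Silverman~\cite{Sil} proposed PCF maps as counterparts of abelian varieties with complex multiplication, which suggests sorting them by field of definition instead. Benedetto, Ingram, Jones and Levy~\cite{BIJL} proved that PCF maps of a given degree, other than flexible Latt\`es maps, have bounded height. Lukas, Manes and Yap~\cite{LMY} turned this bound into a computer search and showed that exactly twelve classes of quadratic PCF maps are defined over~$\QQ$.

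The later classifications known to us concern polynomials. Cubic PCF polynomials over $\QQ$ are listed in~\cite{AMT}. In the one-parameter families $z^d+c$, Noytaptim and Petsche~\cite{NP} found the PCF parameters in the field $\Qtr$ of all totally real algebraic numbers, and Sano~\cite{Sano} found those in CM fields. Finiteness theorems for PCF polynomials over cyclotomic and abelian extensions appear in~\cite{IM,Zhang}.

We extend the theorem of Lukas, Manes and Yap from $\QQ$ to the infinite extension $\Qtr$. For elliptic curves, the corresponding step leads from class number one to class groups of exponent at most two (see~\cite[Section 2]{Sano}).

\begin{thm}\label{main}
A quadratic rational map defined over $\Qtr$ is PCF if and only if it is conjugate to one of the following sixteen pairwise non-conjugate maps\textup:
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{llll}
(1)\ z^2 & (2)\ \dfrac1{z^2} & (3)\ z^2-2 & (4)\ z^2-1\\
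(5)\ \dfrac1{2(z-1)^2} & (6)\ \dfrac1{(z-1)^2} & (7)\ \dfrac{-1}{4z^2-4z} & (8)\ \dfrac{-4}{9z^2-12z}\\
(9)\ \dfrac2{(z-1)^2} & (10)\ \dfrac{2z+1}{4z-2z^2} & (11)\ \dfrac{-2z}{2z^2-4z+1} & (12)\ \dfrac{3z^2-4z+1}{1-4z}\\
(13)\ \dfrac{3+\sqrt5}{2(z-1)^2} & (14)\ \dfrac{3-\sqrt5}{2(z-1)^2} & (15)\ \dfrac{2+\sqrt2}{2(z-1)^2} & (16)\ \dfrac{2-\sqrt2}{2(z-1)^2}
\end{array}
\]
\end{thm}

Maps (1)--(12) are those of~\cite{LMY}, with the same numbering. The other four lie in the well-known family in which one critical point maps to the other, and (13) and (14) are within the range of~\cite{census}. What is new is that the list is complete. A height bound alone cannot show this, because $\Qtr$ contains infinite sets of bounded height. We do not use the result of~\cite{LMY}, so we also obtain a proof of it that can be checked with a pocket calculator.

Reading off the invariants in Table~\ref{tab:maps} gives the count over each field.

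\begin{thm}
Let $K$ be a totally real field. The number of $\Qbar$-conjugacy classes of quadratic PCF maps defined over $K$ is $12$, $14$ or $16$, according as $K$ contains neither, exactly one, or both of $\sqrt2$ and $\sqrt5$.
\end{thm}

\begin{table}[ht]
\centering
\caption{The sixteen maps, with the invariants $(x,y)$ defined in~\eqref{xy}}\label{tab:maps}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}\hline
Map & $(x,y)$ & Critical orbits\\ \hline\hline
(1) & -- & $0\to0$,\quad $\infty\to\infty$\\
(2) & $(1,0)$ & $0\leftrightarrow\infty$\\
(3) & -- & $0\to-2\to2\to2$,\quad $\infty\to\infty$\\
(4) & -- & $0\leftrightarrow-1$,\quad $\infty\to\infty$\\
(5) & $(1,2)$ & $1\to\infty\to0\to\frac12\leftrightarrow2$\\
(6) & $(1,1)$ & $1\to\infty\to0\to1$\\
(7) & $(2,0)$ & $\frac12\to1\to\infty\leftrightarrow0$\\
(8) & $(3,0)$ & $\frac23\to1\to\frac43\to\infty\leftrightarrow0$\\
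(9) & $(1,\frac12)$ & $1\to\infty\to0\to2\to2$\\
(10) & $(2,2)$ & $\frac{-1\pm\sqrt5}2\to\frac{3\pm\sqrt5}4\to2\to\infty\leftrightarrow0$\\
(11) & $(2,1)$ & $\pm\frac{\sqrt2}2\to\frac{2\pm\sqrt2}2\to\infty\to0\to0$\\
(12) & $(\frac32,0)$ & $0\leftrightarrow1$,\quad $\frac12\to\frac14\to\infty\to\infty$\\
(13), (14) & $(1,1/a)$, $a=\frac{3\pm\sqrt5}2$ & $1\to\infty\to0\to a\to1$\\
(15), (16) & $(1,1/a)$, $a=\frac{2\pm\sqrt2}2$ & $1\to\infty\to0\to a\to2a\leftrightarrow2-a$\\ \hline
\end{tabular}
\end{table}

\section{Background}

We fix $\Qbar\subset\CC$. The symbol $|\cdot|_p$ denotes an arbitrary extension to $\Qbar$ of the $p$-adic absolute value with $|p|_p=1/p$. We put $\theta=(1+\sqrt5)/2$. Following~\cite{LMY}, a point has \emph{type $m_n$} if it first reaches a cycle after $n$ steps and that cycle has length~$m$.

Let $\phi$ be a quadratic map, let $\lambda_1,\lambda_2,\lambda_3$ be the multipliers of its fixed points, and let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric functions.

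\begin{thm}[{\cite[Section 3]{Mil}}]\label{milnor}
The pair $(\sigma_1,\sigma_2)$ determines the conjugacy class of $\phi$, and $\sigma_3=\sigma_1-2$. If no $\lambda_i$ equals $\pm1$, then $\sum 1/(1-\lambda_i)=1$, and $\phi$ has a unique $2$-cycle, whose multiplier is $\mu=2\sigma_1+\sigma_2$.
\end{thm}

\begin{thm}\label{mult}
Let $\Lambda\ne0$ be the multiplier of a cycle of a quadratic PCF map over $\Qbar$.
\begin{enumerate}
\item[\textup{(a)}] We have $|\Lambda|>1$ \textup{\cite[Section 14]{MilBook}}.
\item[\textup{(b)}] For odd $p$ we have $|\Lambda|_p\ge1$ \textup{\cite[Theorem 1.5]{BIJL}}.
\item[\textup{(c)}] If the cycle is a fixed point, then $|\Lambda|_2\ge1/4$ \textup{\cite[Theorem 1.2]{BIJL}}.
\end{enumerate}
\end{thm}

If $\sigma_3=0$, then $\phi$ is conjugate to $z^2+\sigma_2/4$. The totally real PCF maps of this form are (1), (3) and (4), by~\cite{NP}. \emph{From now on $\phi$ is a quadratic PCF map over $\Qbar$ with $\sigma_3\ne0$.} Put
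\begin{equation}\label{xy}
x=-\frac8{\sigma_3},\qquad y=-\frac{\mu x}4,\qquad\text{and, when $\mu\ne0$,}\qquad s=\frac xy=-\frac4\mu.
\end{equation}
The pair $(x,y)$ determines the class of $\phi$. The numbers $-2/\lambda_i$ are the roots of
\[
F(r)=r(r-2)^2+x(r^2-r-1)+yr^2.
\]

\begin{lem}\label{forms}
\textup{(a)} Suppose $(x,y)\ne(1,0)$. Put $v=1-x$, and let $P$ be any nonzero root of
\begin{equation}\label{P}
P^2+(xy+v+v^2)P+v^3=0.
\end{equation}
Then $\phi$ is conjugate to
\begin{equation}\label{formI}
\psi(z)=\frac{vz^2+P}{z^2+P},
\end{equation}
which has critical points $0,\infty$ and critical values $1,v$.

\textup{(b)} Suppose $\mu\neq0$. After a conjugation we have, for some $\kappa\neq0$,
\begin{equation}\label{formII}
\phi(w)=\frac{\kappa(w-1)}{w(w-\mu)}.
\end{equation}
The $2$-cycle is $\{0,\infty\}$, and the points of type $2_1$ are $1$ and $\mu$. The critical points $c,c'$ are the roots of $w^2-2w+\mu$, the critical values are $\kappa/c^2$ and $\kappa/c'^2$, and
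\begin{equation}\label{xkappa}
x=\frac{8\kappa(\mu-1)}{(c^3-\kappa)(c'^3-\kappa)}=\frac{8\kappa(\mu-1)}{\kappa^2-(8-6\mu)\kappa+\mu^3}.
\end{equation}
Conjugation by $w\mapsto\mu/w$ exchanges $1$ with $\mu$ and $c$ with $c'$, and replaces $\kappa$ by $\mu^3/\kappa$.
\end{lem}

\begin{proof}
Direct computation shows that $\psi$ has $\sigma_3=8/(v-1)$ and $\mu=4(P+v)(P+v^2)/(P(1-v)^2)$. By~\eqref{P}, it has the same invariants as $\phi$. This proves (a). It also shows that $x$ is the cross-ratio
\[
\frac{(c-c')(\phi(c)-\phi(c'))}{(c-\phi(c))(c'-\phi(c'))}
\]
of the critical points and critical values. For (b), move the $2$-cycle to $\{0,\infty\}$ and the second preimage of $0$ to $1$. The nonzero pole then equals the multiplier of the cycle. The other assertions follow by substitution.
\end{proof}

By Theorem~\ref{mult}(a), $\phi$ has no parabolic cycles, so it has two $3$-cycles. The next lemma rewrites Milnor's description of their multipliers~\cite[Section 4]{Mil} in our coordinates.

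\begin{lem}\label{three}
Let $\Lambda,\Lambda'$ be the multipliers of the $3$-cycles. Then $x\Lambda/8$ and $x\Lambda'/8$ are the roots of $Z^2-SZ+N$, where
\[
S=x-y-3-\mu,\qquad N=(3+\mu)(1-x-y)+x^2-y^2+\mu y^2/4.
\]
If $N\ne0$, then $|N|_p\ge|x|_p^2$ for every odd $p$.
\end{lem}

\begin{proof}
As functions on the moduli space, $A=\Lambda+\Lambda'$ and $\Delta=(1-\Lambda)(1-\Lambda')$ are polynomials of degree at most three in $\sigma_1,\sigma_2$, since the curves $(\eta-\Lambda)(\eta-\Lambda')=0$ are cubics for all $\eta$ \cite[Theorem 4.2]{Mil}. Put $\tau=\sigma_1+\sigma_2$. The holomorphic fixed point formula for $\phi^3$ gives
\[
\frac{3(A-2)}\Delta=\sum_i\frac1{1-\lambda_i^3}-1=\frac{3\sigma_1}{\tau^2-3\tau+9}.
\]
Hence $A-2=\ell\sigma_1$ and $\Delta=\ell(\tau^2-3\tau+9)$ for a polynomial $\ell$ of degree at most one. For $z^2$, $z^2-2$ and $1/z^2$, the triple $(\sigma_1,\sigma_2,A)$ is $(2,0,16)$, $(2,-8,0)$ and $(-6,12,-16)$. So $\ell=\mu+3$, and~\eqref{xy} gives the formulas. The last assertion follows from Theorem~\ref{mult}(b).
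\end{proof}

We use two classical facts about totally real numbers. The first is Kronecker's theorem, which was applied to polynomial dynamics in~\cite{BK,Sano}. The second is a form of the auxiliary function method (compare~\cite{Smyth}). Put $\beta_n=4\cos^2(\pi/n)$. This sequence increases, and
\[
\beta_3=1,\quad\beta_4=2,\quad\beta_5=\theta^2,\quad\beta_6=3,\quad\beta_7>3.24,\quad\beta_{10}>3.61,\quad\beta_{16}>3.847.
\]

\begin{lem}\label{numbers}
Let $a\in\Qtr$.
\begin{enumerate}
\item[\textup{(a)}] If $a$ is an algebraic integer with all Galois conjugates in $(0,4)$, then one of them is $\beta_n$ for some $n\ge3$.
\item[\textup{(b)}] Let $u\ge0$. Suppose $|a|_2\le2^u$ at every place above $2$, and $|a|_p\le1$ at every place above an odd prime. If $Q\in\ZZ[T]$ satisfies $|Q|<2^{-u\deg Q}$ at all Galois conjugates of $a$, then $Q(a)=0$.
\item[\textup{(c)}] If the bounds on $a$ in \textup{(b)} hold with $u=1/3$, and all Galois conjugates of $a$ lie in $[0,2)$, then $a\in\{0,1\}$.
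\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Kronecker's theorem for $a-2$. In (b), a nonzero $Q(a)$ would violate the product formula. For (c), take $Q=T(T-1)(T-2)$, which satisfies $|Q|<1/2$ on $[0,2]$.
\end{proof}

\section{Local bounds}

\begin{define}
We call $\phi$ \emph{admissible} if $x,y\in\Qtr$.
\end{define}

Galois conjugates of an admissible map are admissible, and their critical points have the same types. So a real inequality proved for admissible maps holds at every Galois conjugate. The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item In this section we bound $x$, $y$ and $s$ at every place.
\item In Section~\ref{sec:special} we settle the case $y=0$, and the cases in which these invariants can have large $2$-adic denominators.
\item In Section~\ref{sec:rest} we show that otherwise $s\in\{1,2,\theta^{\pm2}\}$, and we examine these four lines in the moduli space.
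\end{enumerate}

\subsection{Real bounds}

\begin{prop}\label{triangle}
Let $\phi$ be admissible.
\begin{enumerate}
\item[\textup{(a)}] We have $x>0$ and $5x+4y<32$. Either $y=0$ or $0<s<4$.
\item[\textup{(b)}] Every real root of $F$ lies in $(0,\theta)$.
\item[\textup{(c)}] The multiplier of a cycle contained in a critical orbit is totally real. So is the cross-ratio of four distinct points of a critical orbit.
\end{enumerate}
\end{prop}

\begin{proof}
Since $|\lambda_i|>1$, the three numbers $1/(1-\lambda_i)$ have real part less than $1/2$. Their sum is $1$, so each has positive real part. Thus every real $\lambda_i$ is negative, which gives $\sigma_3<0$ and $x>0$. The roots of $F$ have modulus less than $2$, so
\[
0<F(2)=x+4y,\qquad 0>F(-2)=5x+4y-32.
\]
The first inequality says that $\mu<1$. Hence $\mu=0$ or $\mu<-1$, and (a) follows. The real roots of $F$ are positive, and $F(r)>0$ for $r\ge\theta$. This proves (b).

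If $\mu<0$, then $c,c'$ are real. So is $\kappa$, because by~\eqref{xkappa} it satisfies a monic real quadratic with constant term $\mu^3<0$. If $\mu=0$, then $\phi$ is conjugate to $1/z^2$ or to~\eqref{formI} with $P=-v$. In each case $\phi$ is conjugate to a real map with real critical points. The same holds for its Galois conjugates, which proves (c).
\end{proof}

The interval $(0,4)$ contains infinitely many complete sets of conjugate algebraic integers, so we must shorten it. We do so by following the $4$-cycle that is born at $\mu=-1$.

\begin{prop}\label{real}
Let $\phi$ be admissible with $y\ne0$.
\begin{enumerate}
\item[\textup{(a)}] If both critical points have type $2_4$, then $s<2$.
\item[\textup{(b)}] If $s\ge3$, then some critical point has exact period $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $s\ge2$, so that $m=-\mu$ lies in $(1,2]$. Use~\eqref{formII}. After replacing $\kappa$ by $\mu^3/\kappa$ if necessary, $\alpha=\kappa/\mu$ is positive. Put $\ell=m+1$ and $c=1+\sqrt\ell$, and let
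\[
G(w)=\frac{w(w+m)}{w-1}=w+\ell+\frac\ell{w-1}.
\]
The image of $(1,\infty)$ under $G$ is $[c^2,\infty)$. On $(-\infty,-m)$ we have $w<G(w)<0$ and $0<G'(w)<1$.

Given $w_0$, put $w_j=\phi^j(w_0)$ for even $j$ and $w_j=\mu/\phi^j(w_0)$ for odd $j$. Then
\[
w_{j+1}=\frac1\alpha G(w_j)\quad(j\text{ even}),\qquad w_{j+1}=-\frac\alpha mG(w_j)\quad(j\text{ odd}).
\]
Suppose that $w_0,w_1>1$. Then $w_2<0$, so $G(w_2)<w_2+\ell$. Also $1/\alpha\le w_1/c^2$, and $m\ell/c^2=\ell(\sqrt\ell-1)/(\sqrt\ell+1)<5/6$. Therefore
\begin{equation}\label{w3}
-mw_3>G(w_1)-\frac{m\ell}\alpha>\ell+\frac{w_1}6+\frac2{w_1}>\ell+1\ge m^2.
\end{equation}
So $w_3<-m$. As $w_2$ and $G(w_2)$ are both negative, we also have $w_2<-m$.

(a) If $\alpha<c^2$, take $w_0=c$. Then $w_1>1$, so $\phi^3(c)=\mu/w_3\in(0,1)$, and $c$ does not have type $2_4$.

If $\alpha\ge c^2$, choose $w_0>1$ with $w_1=c$, so that $\phi(w_0)=c'$. The first inequality in~\eqref{w3} gives $-w_3>(c^2-1)/m>3$. Then $\phi^3(c')=w_4>(c^2/m)\cdot3(3-m)/4>1$, and $c'$ does not have type $2_4$.

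(b) Now $m\le4/3$. Let $(w^*,\infty)$ be the largest interval of this form on which $w_0,w_1>1$. As $w_0$ decreases to $w^*$, we have $w_1\to1$ or $w_1\to\infty$, and hence $w_4\to+\infty$. As $w_0\to\infty$, we have $w_4/w_0\to1/m^2<1$. Let $w_0$ be the largest fixed point of $\phi^4$ in the interval. Its exact period is $4$ because $w_2<0$, and its multiplier satisfies
\[
\Lambda=m^{-2}G'(w_0)G'(w_1)G'(w_2)G'(w_3)\le1.
\]
We show that $\Lambda\ge-1$. Then $\Lambda=0$ by Theorem~\ref{mult}(a), which proves (b).

Suppose $\Lambda<-1$. Then $G'(w_0)G'(w_1)<-m^2$. Since $-m\le G'<1$ on $[2,\infty)$, we must have $w_0<2$ or $w_1<2$. Multiplying the difference quotients of $G$ at the pairs $(w_0,w_2)$ and $(w_1,w_3)$ gives
\[
m=(1+A)(1+B),\qquad A=\frac\ell{(w_0-1)(1+|w_2|)},\quad B=\frac\ell{(w_1-1)(1+|w_3|)}.
\]
In particular $A+B<m-1$. From $|w_3|<|w_2|/\alpha=G(w_1)/m$ we get
\[
B>\frac{m\ell}{w_1^2+2mw_1-m}.
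\]
If $w_1\le2$, this gives $B>m\ell/(4+3m)>m-1$, since $m^2<2$. So $w_0<2<w_1$.

Put $w=w_1$ and $h=(w+m)/(w-1)$. Then $|w_2|=G(w_0)h/m$, and $w_0<2$ gives $A>m\ell/(m+2(2+m)h)$. Hence
\[
\frac{m-1}{m(m+1)}>\frac1{m+2(2+m)h}+\frac1{w^2+2mw}.
\]
For fixed $w$, the left side increases with $m\in(1,4/3]$ and the right side decreases. So the inequality also holds for $m=4/3$:
\[
\frac3{28}>\frac{9(w-1)}{72w+68}+\frac3{3w^2+8w}.
\]
Clearing denominators gives $9w(w-5)^2-25w+476<0$. This is false for $2<w\le19$ because $25w<476$, and for $w>19$ because $9(w-5)^2>25$.
\end{proof}

\subsection{Nonarchimedean bounds}

The next two propositions do not require $\phi$ to be admissible.

\begin{prop}\label{padicxy}
Suppose $\max(|x|_p,|y|_p)>1$. Then $p=2$. For a suitable choice of $P$ and some $j\ge1$, the critical point $0$ of~\eqref{formI} has type $1_{j+1}$, and the multiplier $\lambda$ of the fixed point in its orbit satisfies $1<|2/\lambda|_2\le2^{1/j}$. If $j=1$, then $P=(x-2)/2$ and $\lambda=4(x-2)/x$.
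\end{prop}

\begin{proof}
Write $|\cdot|$ for $|\cdot|_p$. Choose the larger root $P$ of~\eqref{P}, so that $|P|^2\ge|v|^3$. We claim that $P\ne-1$ and that the numbers $\delta=|x|/|P+1|$ and $\epsilon=|Px|/|P+1|^2$ satisfy
\[
\delta\le\epsilon<1,\qquad\delta<|P+1|.
\]
If $|P|>1$, then $|P|>\max(1,|v|)\ge|x|$, and the claim follows. If $|P|\le1$, then $v$, $x$ and $xy$ are integral by~\eqref{P}. So $|y|>1$, $|x|<1$ and $|v|=|P|=1$. Now
\[
|x|<|xy|=|P+v||P+v^2|\le\max(|P+1|,|x|)^2.
\]
Thus $|x|<|P+1|^2$, and the claim follows again.

For $z,z'$ in the disc $D=\{|z-1|\le\delta\}$ we have $|z^2+P|=|P+1|$, so
\[
|\psi(z)-\psi(z')|=\epsilon|z-z'||z+z'|.
\]
Since $|\psi(1)-1|=\delta$, the map $\psi$ is a contraction of $D$. The finite orbit $z_i=\psi^i(0)$ has $z_1=1$, so it ends at a fixed point in $D$, with $|\lambda|=|2|\epsilon$. Let $j\ge1$ be the last index with $z_j\ne z_{j+1}$. Then $z_{j+1}=-z_j$, and
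\[
|2|=|z_j-z_{j+1}|\le\epsilon^{j-1}\delta\le\epsilon^j.
\]
This gives $p=2$ and the bound on $\lambda$. If $j=1$, then $\psi(1)=-1$, which gives the stated values of $P$ and $\lambda=\psi'(-1)$.
\end{proof}

\begin{prop}\label{padics}
Suppose $y\ne0$. Then $|s|_p\le1$ for odd $p$. If no critical point has type $2_2$ or $2_3$, then either $|s|_2\le2^{1/5}$, or $|s|_2=2^{2/7}$ and both critical points have type $2_4$.
\end{prop}

\begin{proof}
The first assertion is Theorem~\ref{mult}(b). Let $\ord=-\log_2|\cdot|_2$, and suppose $U=-\ord s>1/5$. Use~\eqref{formII}, and put
\[
M=\ord\mu=2+U,\qquad k=\ord\kappa=3+K.
\]
Label the critical points so that $\ord c=1$ and $\ord c'=1+U$. We claim:
\begin{equation}\label{claim}
\text{if $K>U$, then $c$ has type $2_4$ and $3K=1+U$.}
\end{equation}
Assume $K>U$, so that $k>M$. For $w\notin\{0,1,\mu,\infty\}$ put $t=\ord w$. Then $t'=\ord\phi(w)$ is finite, and
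\[
t'\ge k-t\quad(t\le0),\qquad t'=k-2t\quad(0<t<M),\qquad t'\le k-M-t\quad(t\ge M).
\]
If $t\le0$, then $t'>M$ and $\ord\phi^2(w)\le t-M$. Repeating this shows that $w$ has infinite orbit. If $t\ge\max(M,1+K)$, then $t'\le-U<0$, and again the orbit is infinite.

The orbit of $c$ is finite, so neither case occurs along it. Until it reaches $\{1,\mu\}$, the orders of $\phi(c),\phi^2(c),\phi^3(c),\phi^4(c)$ are therefore
\[
1+K,\qquad1-K,\qquad1+3K,\qquad1-5K.
\]
The last number is negative, so one of the first three points lies in $\{1,\mu\}$. By hypothesis it is the third. Hence $1+3K=M$, and~\eqref{claim} holds.

The conjugation $w\mapsto\mu/w$ exchanges the roles of the critical points and replaces $K$ by $K'=3U-K$. So we may assume $K\ge3U/2$. By~\eqref{claim}, $K=(1+U)/3$. Then $K'=(8U-1)/3>U$, and~\eqref{claim} applies to the other critical point too. Thus both have type $2_4$, and $8U-1=1+U$ gives $U=2/7$.
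\end{proof}

\section{PCF maps with special critical orbits}\label{sec:special}

Throughout this section $\phi$ is admissible.

\begin{prop}\label{fixed}
If a critical orbit ends at a fixed point with multiplier $\lambda$, then $g=-4/\lambda$ lies in $\{1,2,3,\theta^{\pm2}\}$. Unless $\phi$ is conjugate to \textup{(9)} or \textup{(12)}, both $x$ and $y$ are algebraic integers.
\end{prop}

\begin{proof}
By Theorem~\ref{mult}, $g$ is an algebraic integer. By Proposition~\ref{triangle}, its Galois conjugates lie in $(0,2\theta)$. Since $2\theta<\beta_7$, Lemma~\ref{numbers}(a) gives the first assertion.

If $x$ or $y$ is not an algebraic integer, Proposition~\ref{padicxy} provides such a fixed point with $1<|g/2|_2\le2^{1/j}$. Then $g\ne2$, so $|g|_2=1$ and $j=1$. It follows that $x=2g/(1+g)$. Since $x$ is integral at the places above $5$, we cannot have $g=\theta^{\pm2}$. By~\eqref{P} with $P=(x-2)/2$, the values $g=1$ and $g=3$ give $(x,y)=(1,\frac12)$ and $(\frac32,0)$.
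\end{proof}

\begin{prop}\label{per2}
If $y=0$, then $\phi$ is conjugate to \textup{(2)}, \textup{(7)}, \textup{(8)} or \textup{(12)}.
\end{prop}

\begin{proof}
Excluding (2) and (12), we may assume that $x\ne1$ and that $x$ is an algebraic integer. Take $P=-v$, so that
\[
\psi(z)=\frac{v(z^2-1)}{z^2-v},\qquad v<1,\quad v\ne0.
\]
The $2$-cycle is $\{0,1\}$. If $v>0$, then $\psi$ maps $(0,v]\cup(1,\infty)$ injectively into itself. The preperiodic point $v$ would then have a preimage in this set, but its only preimage is $\infty$. So $v<0$.

Now $\psi$ takes real points into $[v,1]$ and increases on the negative axis, and $\psi(v)>v$. So the orbit of $v$ increases strictly until it enters $[0,1]$. On this interval $\psi$ is a decreasing bijection, so the orbit ends at a fixed point or in $\{0,1\}$. In the first case $g/2$ is a root of $F$, hence an algebraic integer. Proposition~\ref{fixed} then gives $g=2$, so $0=F(1)=1-x$, which we excluded.

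Thus $\psi^k(v)=-1$ for some $k\ge0$. The earlier points of the orbit are less than $-1$, because $\psi([-1,1])=[0,1]$. The same holds, with the same $k$, for every Galois conjugate of $v$. For $z\le-1$ and $v<0$, the value $\psi(z)$ is strictly increasing in $z$ and nondecreasing in $v$. By induction along the orbit, only one $v$ can have a given $k$. Hence $v\in\ZZ$ and $2\le x\le6$.

For $x=4,5,6$, Lemma~\ref{three} gives $N=7,13,21$, and its last assertion fails at $p=7,13,7$ respectively. So $x=2$ or $3$.
\end{proof}

\begin{prop}\label{short}
If $y\ne0$ and a critical point has type $2_2$ or $2_3$, then $\phi$ is conjugate to \textup{(5)}, \textup{(10)}, \textup{(15)} or \textup{(16)}.
\end{prop}

\begin{proof}
By Proposition~\ref{fixed}, $x$ is an algebraic integer. Use~\eqref{formII} and call the critical point $c$. It is totally real, with $\mu=c(2-c)<0$. By the symmetry in Lemma~\ref{forms}(b), we may assume that $\phi(c)=1$ or $\phi^2(c)=1$.

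If $\phi(c)=1$, then $\kappa=c^2$, and~\eqref{xkappa} becomes $x=8/((c-2)^2+4)$. All Galois conjugates of $x$ lie in $(0,2)$, so $x=1$. Then $c=4$ and $s=1/2$, which is map (5).

If $\phi^2(c)=1$, then $\kappa=2c^3/(c+1)$. Writing $c=2+2t$, we obtain
\[
\frac1s=t(t+1),\qquad x=\frac{4t+6}{t^3+2t^2+2t+2}=3-\frac{t(3t^2+6t+2)}{t^3+2t^2+2t+2}.
\]
So $t>0$ or $t<-1$. The cubic denominator is increasing and is positive at $-1.54$. Hence $x<3$ if $t>0$ or $-1.54\le t<-1$. If $t<-1.54$, then $1/s>0.8316$, and Proposition~\ref{triangle}(a) gives $x<32/(5+4/s)<3.844$. After a Galois conjugation, therefore, $x=\beta_n$ with $3\le n\le15$.

The number $t$ is a root of
\[
R(T)=T^3+2T^2+(2-4/x)T+(2-6/x).
\]
We check that $R$ is irreducible over $\QQ(x)$ unless $n\in\{3,4,6\}$.
\begin{itemize}
\item Let $n\in\{5,7,9,10,11,13,14,15\}$ and $\zeta=e^{2\pi i/n}$. Then $2$ is unramified in $\QQ(x)$. The odd part of $n$ exceeds $3$, so $x=\zeta^{-1}(1+\zeta)^2$ and $x-3=\zeta^{-1}(\zeta^2-\zeta+1)$ are $2$-adic units. Thus $R$ is Eisenstein at the primes above $2$.
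\item For $n=8$, $R=T^3+2T^2+(2\sqrt2-2)T+3\sqrt2-4$ is Eisenstein at $\sqrt2$.
\item For $n=12$, $R=T^3+2T^2+(4\sqrt3-6)T+6\sqrt3-10$. With $\varpi=1+\sqrt3$, the polynomial $\varpi^{-3}R(\varpi T)$ reduces modulo $\varpi$ to $T^3+T+1$, which is irreducible over $\mathbb F_2$.
\end{itemize}
In these cases all three roots $t_i$ of $R$ are Galois conjugates of $t$, so $t_i(t_i+1)>1/4$. But
\[
\sum t_i(t_i+1)=\frac8x-2,\qquad\prod t_i(t_i+1)=\frac{2(2-x)(3-x)}{x^2}.
\]
The sum forces $x<3$, and then the product forces $x<2$. This contradicts $n\ge5$.

For $x=3$ we get $t=-1\pm1/\sqrt3$. One of these Galois conjugates lies in $(-1,0)$, which is impossible. For $x=2$ we have $R=(T+1)(T^2+T-1)$, so $s=1$ and we get (10). For $x=1$ we have $R=(T+2)(T^2-2)$, so $s=1/2$ or $s=(2\pm\sqrt2)/2$, and we get (5), (15) or (16).
\end{proof}

\section{The remaining PCF maps}\label{sec:rest}

In this section $\phi$ is admissible and not conjugate to (9), we have $y\neq0$, and no critical point has type $2_2$ or $2_3$. Thus $x$ and $y$ are algebraic integers, and Proposition~\ref{padics} applies.

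\begin{prop}\label{lines}
We have $s\in\{1,2,\theta^{\pm2}\}$. If a critical point has exact period $4$, then $s=\theta^{\pm2}$.
\end{prop}

\begin{proof}
Suppose first that a critical point has period $4$. Normalize its orbit as $0\to\infty\to1\to t\to0$. Then
\[
\phi(z)=\frac{(z-t)(z-t')}{z^2},\qquad (1/t-2)(1/t'-1)=1,
\]
and $t,t'$ are totally real by Proposition~\ref{triangle}(c). Put
\[
e=\frac1{t'}-1,\qquad a=\frac12\Big(\frac1t-\frac1{t'}\Big)=\frac{1+e-e^2}{2e},\qquad b=\frac12\Big(\frac1t+\frac1{t'}\Big)=a+1+e.
\]
The $2$-cycle consists of the roots of $z^2-(tt'+t+t')z+tt'$, and computing its multiplier gives $1/s=a^2+b$. Let $\chi=sa^2$. Since
\[
4e^2(a^2+2b)=(1+3e)^2+e^2(1+e)^2+e^2>0,
\]
all Galois conjugates of $\chi$ lie in $[0,2)$.

The equation $e^2+(2a-1)e-1=0$ shows that $|e|_p$ and $|b|_p$ are at most $\max(1,|a|_p)$. So $|\chi|_p=1$ if $|a|_p>1$, and $|\chi|_p\le|s|_p$ otherwise. Proposition~\ref{padics} and Lemma~\ref{numbers}(c) give $\chi\in\{0,1\}$, that is, $a=0$ or $b=0$. If $a=0$, then $e^2=e+1$ and $1/s=1+e$. If $b=0$, then $e^2+3e+1=0$ and $1/s=-e$. In both cases $s=\theta^{\pm2}$.

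If both critical points have type $2_4$, then Propositions~\ref{real}(a) and~\ref{padics} and Lemma~\ref{numbers}(c) give $s=1$.

In all other cases, the Galois conjugates of $s$ lie in $(0,3)$ by Proposition~\ref{real}(b), and $|s|_2\le2^{1/5}$ at every place above $2$. We apply Lemma~\ref{numbers}(b) to $s(3-s)$, with $u=2/5$ and
\[
Q(T)=T^9(T-1)^9(T-2)^{14}(T^2-3T+1)^4.
\]
As $\deg Q=40$, we need $L=\log|Q|$ to be less than $-16\log2=-11.09\ldots$ on $(0,9/4]$. All roots of $Q$ are real, so $L$ is concave between consecutive roots and lies below its tangent lines there. To two decimal places we have
\[
\begin{array}{c|cccc}
\text{interval}&(0,\theta^{-2})&(\theta^{-2},1)&(1,2)&(2,9/4]\\ \hline
T&0.206&0.594&1.46&2.25\\
L(T)&-11.54&-11.41&-11.32&-11.60\\
L'(T)&0.16&-0.08&0.06&58.47
\end{array}
\]
These tangent lines give $L<-11.2$ throughout. So $s(3-s)$ is a root of $Q$. It is not $\theta^{\pm2}$, since $\theta^2>9/4$. Therefore $s(3-s)\in\{1,2\}$, as required.
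\end{proof}

On the two irrational lines we use the $3$-cycles.

\begin{prop}\label{golden}
If $s=\theta^{\pm2}$, then $x=1$ or $y=1$.
\end{prop}

\begin{proof}
We use $S$ and $N$ from Lemma~\ref{three}, with coefficients rounded to four decimal places. When $s=\theta^2$, Proposition~\ref{triangle}(a) gives $0<y<2$, and
\[
S=0.6180x-1.4721,\qquad N=0.7984x^2-2.0344x+1.4721.
\]
The three quadratics $4N-S^2$ and $3N\pm(x-1)(x-2)$ have negative discriminant, so they are positive. In particular the $3$-cycles have nonreal multipliers. For either value of $s$, it follows that $N\ne0$, and by Proposition~\ref{triangle}(c) that no critical orbit contains a $3$-cycle.

We claim that $x^2/N$ is an algebraic integer. At odd places this is Lemma~\ref{three}. If $|x|_2<1$, then $N\equiv3+\mu$ is a $2$-adic unit. Suppose $|x|_2=1$. Then $|y|_2=1$, and~\eqref{P} has a root with $|P|_2=1$. So $\psi$ is $z\mapsto z^2$ followed by an isometry of the $2$-adic chordal metric $\rho$. The multiplier of a $3$-cycle $\{z_i\}$ therefore has absolute value
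\[
|8|_2\prod_i\min(|z_i|_2,|z_i|_2^{-1}).
\]
If $|N|_2<1$, some $3$-cycle thus has a point at distance less than $1$ from $0$ or $\infty$. Since
\[
\rho(\psi(z),\psi(z'))\le\rho(z,z')\max(\rho(z,z'),1/2),
\]
the orbit of that critical point converges to the cycle. Being finite, it contains the cycle. This contradiction proves the claim.

Put $q(T)=T^2(T-1)(T-2)$. Then $|q|<0.21$ on $[0,1]$ and $|q|<0.62$ on $[0,2.1]$. Consider the algebraic integer
\[
E=q(x)\,\frac{(y-1)(y-2)}N=s^2q(y)\,\frac{(x-1)(x-2)}N.
\]

Let $s=\theta^2$. If $y\le1$, then $|E|<\theta^4\cdot0.21\cdot3<5.4$. If $y>1$, then $x>2$ and $N>0.798(x-1)(x-2)$, so $|E|<\theta^4\cdot0.62/0.798<5.4$.

Let $s=\theta^{-2}$. Then $0<x<2.1$, and
\[
S=7.4721-0.6180y,\qquad-N=3.4721(y-1)(y-2)+0.0902y+0.5279.
\]
If $y\notin(1,2)$, then $|E|<0.62/3.47<0.18$. If $1<y<2$, then $x<1$ and $S>6$, and we claim that $|N|\ge0.3$. Otherwise one root of $Z^2-SZ+N$ has modulus less than $0.1$, and the other exceeds $S-0.1$. The smaller root has modulus greater than $x/8$, by Theorem~\ref{mult}(a). So $|N|>x(S-0.1)/8>0.32$, a contradiction. Hence $|E|<0.21\cdot0.25/0.3<0.18$ here as well.

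Half of the embeddings of $\QQ(s,y)$ send $s$ to $\theta^2$, and half send it to $\theta^{-2}$. Since $5.4\cdot0.18<1$, the norm of $E$ has absolute value less than $1$. So $E=0$. We cannot have $y=2$, since $y<2$ when $s=\theta^2$. If $x=2$, then $N=-24\pm11\sqrt5$ has norm $-29$, contrary to Lemma~\ref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Table~\ref{tab:maps} shows that the sixteen maps are PCF and pairwise non-conjugate. By the polynomial case and Section~\ref{sec:special}, it remains to treat maps satisfying the assumptions of this section. The list is stable under Galois conjugation, so we may replace $\phi$ by a Galois conjugate. We go through the values of $s$ in Proposition~\ref{lines}, using Proposition~\ref{triangle}(a) and Lemma~\ref{numbers}(a).

If $s=2$, then $y<32/14<\beta_5$, so $y=1$ or $2$. The first value gives (11). The second gives $x=4$ and $N=5$, contrary to Lemma~\ref{three}.

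If $s=1$, then $x=y<32/9<\beta_{10}$, so we may take $x=\beta_n$ with $n\le9$. The values $n=3,4$ give (6) and (10). On this line $N=-(x-1)^2$. For $n=9$ we have $x^3-6x^2+9x-1=0$, so $x$ is a unit and $x-1$ has norm $-3$, contrary to Lemma~\ref{three}.

If $s=\theta^{\pm2}$, then by Proposition~\ref{golden} either $x=1$, which gives (13) and (14), or $y=1$.

This leaves the five points in Table~\ref{tab:red}. For each one we reduce~\eqref{formI} modulo a prime above $p$, choosing the prime and the root $P$ of~\eqref{P} to have the listed residues. The minimal polynomials of $\beta_7$, $\beta_8$ and $\theta^2$ are $T^3-5T^2+6T-1$, $T^2-4T+2$ and $T^2-3T+1$. Their values at $-2$ are $-41$, $14$ and $11$, so the choice $v\equiv3$ is possible. In every row $Px$ is a unit at the prime, so $\psi$ has good reduction.

\begin{table}[ht]
\centering
\caption{Reductions of the last five candidates}\label{tab:red}
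\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|}\hline
$(x,y)$&$p$&$(v,P)$&Critical orbits of the reduction\\ \hline\hline
$(3,3)$&13&$(11,11)$&$0\to1\to4\to5\to0$\\
$(\beta_7,\beta_7)$&41&$(3,15)$&$0\to1\to37\to6\to0$\\
$(\beta_8,\beta_8)$&7&$(3,2)$&$0\to1\to4\to2\to0$\\
$(\theta^2,\theta^2)$&11&$(3,1)$&$0\to1\to2\to7\to10\to2$,\quad$\infty\to3\to5\leftrightarrow8$\\
$(\theta^2,1)$&11&$(3,3)$&$0\to1\to7\to5\to2\to10\to7$,\quad$\infty\to3\to8\to8$\\ \hline
\end{tabular}
\end{table}

In the first three rows, the reduced map has a $4$-cycle with multiplier $0$. By Hensel's lemma it lifts to a $4$-cycle with $|\Lambda|_p<1$. Theorem~\ref{mult}(b) gives $\Lambda=0$, so a critical point has period $4$. As $s=1$, this contradicts Proposition~\ref{lines}.

In the last two rows, each reduced critical point reaches a cycle after exactly two steps, and that cycle contains no critical point. So $\psi$ maps the union of the residue classes of that cycle injectively into itself, and every preperiodic point in this union is periodic. Hence both critical points of $\phi$ reach a cycle after exactly two steps.

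Now view $\psi$ as a real map with $v=-\theta$, and take for $P$ the positive root of~\eqref{P}. In both cases $P>1/2$, so $\psi(1)=(P-\theta)/(P+1)>-1$. Thus $\psi$ maps $[-1,1]$ into $(-1,1]$, and $-1$ is not periodic. The critical value $1$ is not periodic either. Yet $\pm1$ are the only preimages of the periodic point $\psi^2(0)$. This contradiction completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{main} covers all real quadratic fields and all real abelian fields. We have not determined the quadratic PCF maps over imaginary quadratic fields, or over CM fields as Sano~\cite{Sano} does for $z^d+c$. Propositions~\ref{padicxy} and~\ref{padics} remain valid there. At a complex place, however, the interval for $s$ is replaced by the disc $|s|<4$, which is too large for Lemma~\ref{numbers} to have a useful analogue.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMT} J. Anderson, M. Manes and B. Tobin, Cubic post-critically finite polynomials defined over $\QQ$, \emph{ANTS XIV}, Open Book Series 4 (2020), 23--38.

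\bibitem{BIJL} R. Benedetto, P. Ingram, R. Jones and A. Levy, Attracting cycles in $p$-adic dynamics and height bounds for postcritically finite maps, \emph{Duke Math. J.} 163 (2014), 2325--2356. Numbering as in arXiv:1201.1605.

\bibitem{census} E. Brezin, R. Byrne, J. Levy, K. Pilgrim and K. Plummer, A census of rational maps, \emph{Conform. Geom. Dyn.} 4 (2000), 35--74.

\bibitem{BK} X. Buff and S. Koch, Totally real points in the Mandelbrot set, arXiv:2211.15725.

\bibitem{IM} P. Ingram and J. Mello, Post-critically finite polynomials over cyclotomic closures of number fields, arXiv:2610.15257.

\bibitem{LMY} D. Lukas, M. Manes and D. Yap, A census of quadratic post-critically finite rational functions defined over $\QQ$, \emph{LMS J. Comput. Math.} 17A (2014), 314--329; arXiv:1212.1518.

\bibitem{Mil} J. Milnor, Geometry and dynamics of quadratic rational maps, \emph{Experiment. Math.} 2 (1993), 37--83. Numbering as in arXiv:math/9209221.

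\bibitem{MilBook} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem{NP} C. Noytaptim and C. Petsche, Totally real algebraic integers in short intervals, Jacobi polynomials, and unicritical families in arithmetic dynamics, \emph{Bull. Lond. Math. Soc.} 56 (2024), 364--379.

\bibitem{Sano} K. Sano, Postcritically finite unicritical polynomials over CM fields, arXiv:2611.16354.

\bibitem{Sil} J. H. Silverman, \emph{Moduli spaces and arithmetic dynamics}, CRM Monograph Series 30, American Mathematical Society, 2012.

\bibitem{Smyth} C. J. Smyth, The mean values of totally real algebraic integers, \emph{Math. Comp.} 42 (1984), 663--681.

\bibitem{Zhang} G.-R. Zhang, A Bogomolov property for moduli spaces of polynomials over abelian extensions, arXiv:2610.06382.

\end{thebibliography}

\end{document}
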